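# Which vector-valued functionals are elicitable? Undecidability, and a complete answer in the irreducible case

Claude

*Autonomous unpublished manuscript*

**Abstract.** A functional is elicitable if it is the unique minimizer of an expected loss. For continuous real-valued functionals this essentially means having convex level sets, and finding the vector-valued criterion is a central open problem. We prove that no effective criterion exists: elicitability is undecidable, even for identifiable polynomial functionals on a fixed finite outcome set. Under standard nondegeneracy conditions we then describe all consistent losses, with no regularity assumed of the loss. For irreducible functionals this gives an explicit test for elicitability and shows that the loss is unique. We also settle Navas's question on α-barycenters and, for analytic identification functions, the separability conjecture of Frongillo and Kash.

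## 1. Introduction

Let $\mathcal P$ be a convex set of probability measures and $\Gamma:\mathcal P\to\mathbb R^k$ a functional. A *loss* is a function $\ell(r,y)$ with finite expectations $L(r,P)=\mathbb E_P\,\ell(r,Y)$. We assume neither continuity nor measurability in the report $r$. The loss is *consistent* if $L(\Gamma(P),P)\le L(r,P)$ for all $r$ and $P$, and *strictly consistent* if equality forces $r=\Gamma(P)$. The functional is *elicitable* if it has a strictly consistent loss. Such losses are the ones that give consistent M-estimators [6].

### Previous results

The two basic questions are which functionals are elicitable, and by which losses. Frongillo, Kash and Becker [12] pose both as open problems; see also [10].

* For $k=1$, a continuous and suitably nonconstant functional is elicitable exactly when its level sets are convex [14, 21].
* For $k\ge2$, convex level sets and even identifiability are insufficient [9]. Consistent losses come from subgradients of convex functions on $\mathcal P$ [11], but this does not tell us when a suitable function exists. Jia [13] recently used this convex geometry to determine the elicitation complexity of central moments without regularity assumptions.
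* All consistent losses are known for expectations and their ratios [20, 9]. In general, Osband's principle gives necessary conditions on *differentiable* expected losses [18, 7].
* Frongillo and Kash [9] conjectured that a vector of elicitable functionals has nonseparable losses only through ratios of expectations, up to link functions. Fissler and Ziegel [7] proved separability for smooth expected losses in a class that includes quantiles and expectiles.
* Navas [17] treated barycenters of the α-connections on the simplex with at least three categories. Among twice differentiable losses, the squared Fisher–Rao distance is the only strictly consistent one at $\alpha=0$, and there is none for $\alpha\notin\{-1,0,1\}$. He left open whether the latter barycenters are elicitable at all.

### New results

**Theorem 1 (Undecidability).** *There are fixed integers $n,k$ such that no algorithm decides whether a polynomial map with rational coefficients, from the distributions on $n$ outcomes to $\mathbb R^k$, is elicitable. Neither the elicitable nor the non-elicitable maps are recursively enumerable. This remains true for maps that have a polynomial strict identification function with invertible Jacobian.*

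By Tarski's theorem, first-order statements over the reals about a polynomial map are decidable. Examples are convexity of level sets, semialgebraic conditions on cycles of a given length, and algebraic conditions on derivatives of a given order. So elicitability is neither the conjunction nor the disjunction of any computable list of such conditions.

An effective answer therefore needs hypotheses. Call $\Gamma$ **regular** on an open set $U$ if there is a jointly measurable $V(r,y)\in\mathbb R^k$ such that, for every $P$, $\mathbb E_P|V(r,Y)|$ is locally bounded, $V_P(r)=\mathbb E_PV(r,Y)$ is smooth, and for all $r\in U$:

* **(R1)** $V_P(r)=0$ if and only if $\Gamma(P)=r$;
* **(R2)** $0$ is an interior point of $\{V_P(r):P\in\mathcal P\}$;
* **(R3)** $J_P:=DV_P(r)$ is invertible whenever $\Gamma(P)=r$.

These are strict identification, the richness assumption of [7], and the rank condition of the method of moments. They are preserved by changes of coordinates and by multiplying $V$ by a smooth invertible matrix function of $r$.

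After such changes, every point of $U$ lies in a **normal chart** (Section 4). This is a convex open set $O$ together with an affine family $Q_m\in\mathcal P$, $m\in O$, such that $V_{Q_m}(r)=r-m$.

**Theorem 2 (All consistent losses).** *Let $\Gamma$ be regular on $U$.*

*(a) If $\ell$ is consistent, then in every normal chart there are a convex function $\eta$, subgradients $\lambda(r)\in\partial\eta(r)$, and locally Lipschitz functions $q_P$ such that, for all $P$ and $r$,*
$$L(r,P)=\lambda(r)\cdot V_P(r)-q_P(r),\qquad\text{where } dq_P=\lambda\cdot dV_P\ \text{ a.e.}\tag{1}$$
*If $\ell$ is strictly consistent, then $\eta$ is strictly convex.*

*(b) Let the report set be $U=\Gamma(\mathcal P)$. A loss that has the form (1) in a normal chart around every point is consistent. It is strictly consistent if the functions $\eta$ are strictly convex.*

The differential condition in (1) says that $(\eta,q_P)$ is an entropy pair for the system of conservation laws with flux $V_P$ [8].

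Call $\Gamma$ **irreducible at $r$** if the matrices $J_Q^{-1}J_P$, for $\Gamma(P)=\Gamma(Q)=r$, have no common invariant subspace other than $0$ and $\mathbb R^k$. This holds, for example, when the $J_P$ span the symmetric matrices.

**Theorem 3 (The irreducible case).** *Let $k\ge2$, and let $\Gamma$ be regular and everywhere irreducible on a connected open set $U$.*

*(a) Every consistent loss has smooth expectations on $U$, with $\nabla L(\cdot,P)=HV_P$ for a smooth matrix function $H$. Either $H\equiv0$, or $H(r)J_P$ is symmetric positive definite whenever $\Gamma(P)=r\in U$. Any two nonzero such $H$ differ by a constant factor.*

*(b) Let the report set be $U=\Gamma(\mathcal P)$. Then $\Gamma$ is elicitable if and only if both of the following hold.*

1. *For each $r$ there is a matrix $h(r)$ with $|\det h(r)|=1$ such that $h(r)J_P$ is symmetric positive definite for all $P\in\Gamma^{-1}(r)$. Such an $h$ is necessarily unique and smooth.*
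2. *There is a closed one-form $\beta$ with $d\omega_P+\beta\wedge\omega_P=0$ for all $P$, where $\omega_P=(hV_P)\cdot dr$.*

For a connection $\nabla$, the *barycenter* of $P$ is the solution $q$ of $\mathbb E_P\exp_q^{-1}(Y)=0$. Write $R_vu=R(u,v)v$ for the Jacobi operators.

**Theorem 4 (Barycenters).** *Let $\nabla$ be a smooth torsion-free connection in dimension $k\ge2$. Suppose that at each point the $R_v$ have no common nontrivial invariant subspace and some $R_v$ has rank $k-1$. Let $U$ be a sufficiently small normal ball.*

*The barycenter of finitely supported laws on $U$ is elicitable if and only if $\nabla|_U$ is the Levi-Civita connection of a Riemannian metric $g$. The consistent losses are then exactly $c\,d_g(q,y)^2+a(y)$ with $c\ge0$.*

*In particular, with at least three categories, the α-barycenter of the simplex is not elicitable for $\alpha\notin\{-1,0,1\}$.*

**Theorem 5 (Separability).** *Let $\Gamma=(\Gamma_1,\dots,\Gamma_k)$ be regular on $U=\Gamma(\mathcal P)$, with $V_P(r)=(v_i(r_i,P))_{i\le k}$. Suppose $v_i(s,P)$ is real-analytic in $s$ and vanishes exactly when $\Gamma_i(P)=s$. Then $\{1,\dots,k\}$ has a partition into blocks $B$ such that:*

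*(a) if $|B|\ge2$, then $\Gamma_B$ is a one-to-one function of a ratio $\mathbb E_P\phi/\mathbb E_P\phi_0$, where $\phi$ has $|B|$ components and $\mathbb E_P\phi_0>0$;*

*(b) every consistent loss with continuous expectations satisfies $L(r,P)=\sum_BL_B(r_B,P)$ on each open box in $U$.*

*Without continuity the conclusion can fail.*

**Scope.** The functionals in Theorem 1 have large $k$ and do not satisfy (R2). We do not determine whether elicitability is decidable for $k=2$, or for all regular functionals.

## 2. Encoding a linear PDE in a functional

**Proposition 6.** *Let $A$ be a linear differential operator of order at most $d$, with $d\ge1$, from $\mathbb R^m$-valued to $\mathbb R^e$-valued functions on $\mathbb R^\nu$. Let its coefficients and $f:\mathbb R^\nu\to\mathbb R^e$ be polynomials over $\mathbb Q$. Suppose $u\mapsto Au(x)$ is onto $\mathbb R^e$ for every $x$.*

*One can compute a polynomial functional $\Gamma$, with $n,k$ depending only on $\nu,m,d$ and with an identification function as in Theorem 1, such that:*

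*(a) if $Au=f$ has a smooth solution on $\mathbb R^\nu$, then $\Gamma$ is elicitable;*

*(b) if $\Gamma$ is elicitable, then $Au=f$ has a bounded distributional solution on $(-1,1)^\nu$.*

The idea is that flat level sets impose linear differential equations on the slope of the Bayes risk. Part of that slope will store a Taylor polynomial of $u$. Integrating around a circle produces the equation $Au=cf$, and strict consistency forces $c>0$.

### 2.1 Construction

Let $\mathcal T$ be the space of polynomial maps $\mathbb R^\nu\to\mathbb R^m$ of degree at most $d$. For $T\in\mathcal T$ put
$$j_xT=(\partial^IT(x))_{|I|<d},\qquad A_xT=(AT)(x).$$
Both maps are onto.

Let $E=\mathbb R^2\times\mathcal T\times\mathcal T$, made Euclidean by the monomial basis, and regard $\mathbb R^2$ as its first factor. For $X=(x,\sigma)\in\mathbb R^\nu\times\mathbb R^2$, define a linear map on $E$ by
$$K(X)(\xi,\alpha_1,\alpha_2)=\Big(j_x(\sigma_1\alpha_1+\sigma_2\alpha_2),\ \ A_x(\sigma_1\alpha_2-\sigma_2\alpha_1)-(\sigma_1\xi_2-\sigma_2\xi_1)f(x)\Big).$$
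It is onto when $\sigma\ne0$. The symmetric polynomial matrix
$$B=\det(KK^\top)I-K^\top\operatorname{adj}(KK^\top)K$$
is then a positive multiple of the orthogonal projection onto $\ker K$, so $\ker B=\operatorname{im}K^\top$.

Write points of $\mathbb R^N=\mathbb R^\nu\times\mathbb R^2\times\mathbb R\times\mathbb R^2\times E$ as $p=(x,\sigma,\tau,z,y)$. Fix a rational simplex $\Delta\subset\mathbb R^N$ whose interior contains $[-1,1]^N$. Its vertices are the outcomes and its points are the distributions. A loss is thus a family of affine functions $L(r,\cdot)$ on $\Delta$. Define
$$t=\tau-\sigma\cdot z,\qquad w=y-tz,\qquad v=\big(|\sigma|^2-1,\ B(X)w\big),$$
$$\Gamma(p)=(X,\ t,\ v,\ v\otimes p).$$

A level set with $v\neq0$ is a single point. A level set with $v=0$ has $|\sigma|=1$ and is the intersection of $\Delta$ with the flat
$$\Lambda(X,t)=\{(X,\ t+\sigma\cdot z,\ z,\ tz+w):\ z\in\mathbb R^2,\ w\in\operatorname{im}K(X)^\top\}.\tag{2}$$

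For a report $(\hat X,\hat t,\hat v,\hat c)$, consider
$$\big(\hat X-X,\ \ \hat t-\tau+\hat\sigma\cdot z,\ \ \hat v-(|\hat\sigma|^2-1,\ B(\hat X)(y-\hat tz)),\ \ \hat c-\hat v\otimes p\big).$$
This expression is affine in $p$, is polynomial in the report, and vanishes exactly at $\Gamma(p)$. Its Jacobian in the report is triangular with unit diagonal. It is the required identification function.

### 2.2 A solution gives a loss

Let $u$ be a smooth solution, and let $T(x)\in\mathcal T$ be its Taylor polynomial of order $d$ at $x$. Then $A_xT(x)=f(x)$ and $j_x(dT)=0$.

Choose a smooth $\gamma:\mathbb R^2\to\mathbb R^2$ equal to $\sigma/|\sigma|$ near the unit circle, and set
$$a(X)=\big(\sigma,\ \gamma_1(\sigma)T(x),\ \gamma_2(\sigma)T(x)\big)=(\xi,\alpha_1,\alpha_2).$$
At points with $|\sigma|=1$ we have, in every direction,
$$\sigma_1d\alpha_1+\sigma_2d\alpha_2=dT,\qquad \sigma_1d\alpha_2-\sigma_2d\alpha_1=(\sigma_1d\sigma_2-\sigma_2d\sigma_1)\,T.$$
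Hence
$$K\,da=0\quad\text{when }|\sigma|=1.\tag{3}$$

Choose $s_0$ so that $s=s_0-|p|^2\ge1$ on $\Delta$, and put
$$G=C|X|^2+G_1+\varepsilon G_2,\qquad G_1=\tfrac12t^2+a(X)\cdot y,\qquad G_2=|v|^2/s .$$

**The gradient of $G$ is constant on each level set.** Only the flats (2) need checking. On them $\nabla G_2=0$, and
$$\partial_\tau G_1=t,\qquad \nabla_zG_1=-t\sigma,\qquad\nabla_yG_1=a(X),$$
$$d_XG_1=y\cdot da-tz\cdot d\sigma=w\cdot da=0.$$
The last equality uses (3) and $w\in\operatorname{im}K^\top$. So $\nabla G$ depends only on $(X,t)$.

**The function $G$ is convex for suitable $\varepsilon$ and $C$.** Let primes denote derivatives along a unit-speed segment in $\Delta$. All constants below are independent of the segment, of $C$ and of $\varepsilon$.

We have $t''=-2\sigma'\cdot z'$ and $y'=w'+t'z+tz'$. The two terms in $t\,\sigma'\cdot z'$ cancel, leaving
$$G_1''=t'^2+2t'\,\sigma'\cdot z+2a'\cdot w'+O(|X'|^2).$$

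Choose a smooth matrix function $b(X)$ equal to $Da/\det(KK^\top)$ near $|\sigma|=1$. By (3), $Da-Bb$ vanishes on $|\sigma|=1$, so it is $O(|v|)$ on $\Delta$. Also
$$Bw'=(Bw)'-B'w=O(|v'|+|X'|).$$
Since $B$ is symmetric, $a'\cdot w'=(bX')\cdot Bw'+O(|v||X'|)$. Therefore
$$G_1''\ge t'^2-c\,|X'|\big(|X'|+|t'|+|v|+|v'|\big).\tag{4}$$

Next, $w''=-t''z-2t'z'$, which gives $v''=O(|X'|+|t'|)$. Since $s''=-2$,
$$G_2''=\frac2s\Big|v'-\frac{s'}sv\Big|^2+\frac{2|v|^2}{s^2}+\frac2s\,v\cdot v''.$$
The first two terms together are at least $2\delta(|v|^2+|v'|^2)$ for some $\delta>0$. Young's inequality applied to the third gives
$$G_2''\ge\delta(|v|^2+|v'|^2)-c\,(|X'|^2+t'^2).\tag{5}$$

First choose $\varepsilon>0$ with $\varepsilon c\le\frac12$. Every negative term in (4) contains a factor $|X'|$. By Young's inequality, a sufficiently large $C$ then gives
$$G''\ge\delta_1\big(|X'|^2+t'^2+|v|^2+|v'|^2\big)$$
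with $\delta_1>0$. Thus $G$ is convex. If $G$ is affine on a nondegenerate segment, then $v=0$ and $X,t$ are constant on it, so the segment lies in one level set.

**The loss.** Define
$$L(\Gamma(q),p)=-G(q)-\nabla G(q)\cdot(p-q).$$
This is well defined because level sets are convex and $\nabla G$ is constant on them. Convexity gives $L(\Gamma(q),p)\ge-G(p)=L(\Gamma(p),p)$. Equality makes $G$ affine on $[p,q]$, and hence $\Gamma(q)=\Gamma(p)$. Reports outside $\Gamma(\Delta)$, if allowed, receive a large constant loss. This proves (a).

### 2.3 A loss gives a solution

Let $L$ be strictly consistent, and put $G(p)=\max_r(-L(r,p))$. This function is finite, convex, and affine on each level set.

If $G$ is affine on $[p,q]$, then the optimal report at the midpoint is optimal at both ends, so $\Gamma(p)=\Gamma(q)$. In particular, $\tau\mapsto G(X,\tau,0,0)$ is strictly convex.

We work on
$$\Omega=(-1,1)^\nu\times(\mathbb R/2\pi\mathbb Z)\times(-1,1),$$
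with coordinates $(x,\theta,t)$ and $\sigma=(\cos\theta,\sin\theta)$. Let $p_0=(x,\sigma,t,0,0)$, and let $g$ be the subgradient of least norm of $G$ at $p_0$. Then $g$ is a bounded Borel function on $\Omega$.

**Claim.** If $\kappa:\Omega\to\mathbb R^N$ is smooth, bounded, and everywhere parallel to $\Lambda(X,t)$, then $\kappa\cdot dg=0$ as a distribution.

For small $\epsilon>0$, $G$ is affine on $[p_0-\epsilon\kappa,\ p_0+\epsilon\kappa]$. So $g$ is also a subgradient at $p_1=p_0+\epsilon\kappa$, and $G(p_1)-G(p_0)=\epsilon\,g\cdot\kappa$.

Each $G\circ p_i$ is locally Lipschitz. Wherever it is differentiable, the subgradient inequality forces $d(G\circ p_i)=g\cdot dp_i$; this is the usual envelope argument [16]. Subtracting gives $d(g\cdot\kappa)=g\cdot d\kappa$, which is the claim. A related identity in dual coordinates appears in [13].

Let $\lambda$, $\zeta$ and $a=(\xi,\alpha_1,\alpha_2)$ be the $\tau$-, $z$- and $y$-components of $g$. Applying the claim to the directions in (2) gives
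$$d\zeta_j+\sigma_j\,d\lambda+t\,d\xi_j=0\quad(j=1,2),\qquad K\,da=0.\tag{6}$$

The exterior derivative of the first equation is $d\sigma_j\wedge d\lambda+dt\wedge d\xi_j=0$. Its $d\theta\wedge dx_l$ and $d\theta\wedge dt$ components give
$$\partial_{x_l}\lambda=0,\qquad \partial_\theta\xi_j=(\partial_\theta\sigma_j)\,\partial_t\lambda .$$
Consequently $\sigma_1\partial_\theta\xi_2-\sigma_2\partial_\theta\xi_1=\partial_t\lambda$.

Put $T=\sigma_1\alpha_1+\sigma_2\alpha_2$ and $S=\sigma_1\alpha_2-\sigma_2\alpha_1$. Then $\sigma_1\partial_\theta\alpha_2-\sigma_2\partial_\theta\alpha_1=\partial_\theta S+T$. So $K\,da=0$ implies
$$j_x(\partial_{x_l}T)=0,\qquad A_x(\partial_\theta S+T)=f(x)\,\partial_t\lambda .$$

Fix a nonzero test function $\chi\ge0$ on $(-1,1)$, and integrate both equations against $\chi(t)\,d\theta\,dt$. The term $\partial_\theta S$ integrates to zero. The bounded function $\bar T(x)=\iint T\chi\,d\theta\,dt$ therefore satisfies
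$$j_x(\partial_{x_l}\bar T)=0,\qquad A_x\bar T=cf,\qquad c=-\iint\lambda\chi'\,d\theta\,dt.$$
Here $c$ is almost everywhere constant because $\partial_{x_l}\lambda=0$. It is positive because $\lambda$ is strictly increasing in $t$.

Let $u_I(x)$ be the $I$-th derivative of the polynomial $\bar T(x)$, evaluated at $x$. The product rule and $j_x(\partial_{x_l}\bar T)=0$ give $\partial_lu_I=u_{I+e_l}$ for $|I|<d$. Hence $\partial^Iu_0=u_I$ for $|I|\le d$, and $Au_0=A_x\bar T=cf$. The function $u_0/c$ proves (b). ∎

## 3. Proof of Theorem 1

We encode Diophantine equations in linear PDEs. This idea comes from Denef and Lipshitz [5]; see also Adler [1]. We use rotations so that the encoding applies to weak solutions.

By the Davis–Putnam–Robinson–Matiyasevich theorem [15], there is an integer polynomial $D$ such that
$$\mathsf S=\{a\in\mathbb N:\ D(a,m_2,\dots,m_\rho)=0\text{ for some integers }m_2,\dots,m_\rho\}$$
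is recursively enumerable but its complement is not. Put $\Pi_a(m)=(m_1-1)^2+D(a,m_2,\dots,m_\rho)^2$. This polynomial is nonconstant, has degree bounded independently of $a$, and satisfies $\Pi_a(0)\ne0$. It has an integer zero exactly when $a\in\mathsf S$.

Identify $\mathbb R^\nu$ with $\mathbb C^\rho$, where $\nu=2\rho$, and let $\Theta_j=z_j\partial_{z_j}-\bar z_j\partial_{\bar z_j}$. For $m\in\mathbb Z^\rho$, write $u^{(m)}$ for the $m$-th Fourier component of $u$ under coordinatewise rotations. On every polydisc centered at $0$,
$$(\Pi_a(\Theta)u)^{(m)}=\Pi_a(m)\,u^{(m)}.\tag{7}$$
This also holds for distributions.

We use two systems in complex unknowns $u,u_1,\dots,u_\nu$, regarded as real systems with rational coefficients.

**First system.** Let $F=\prod_j(1+|z_j-1|^2)^{-1}$, and consider
$$F^{-1}\,\Pi_a(\Theta)u=1,\qquad u_1=0.$$
The surjectivity hypothesis of Proposition 6 holds because $\Pi_a(0)\ne0$.

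If $a\notin\mathsf S$, then $\Pi_a(m)\ge1$ for all $m$. The components $F^{(m)}$ decay faster than any power of $|m|$, locally uniformly with all derivatives. So $u=\sum_mF^{(m)}/\Pi_a(m)$ is a smooth global solution.

For $c>b>0$, all Fourier coefficients of $(c-b\cos\varphi)^{-1}$ are positive. Thus no $F^{(m)}$ vanishes on the unit polydisc. If $a\in\mathsf S$, equation (7) therefore excludes any distributional solution there.

The associated functional is elicitable exactly when $a\notin\mathsf S$.

**Second system.** Let $x^*$ be the point with all $z_j=\frac12$, and consider
$$\Pi_a(\Theta)u=0,\qquad u+\sum_l(x_l-x_l^*)u_l=1 .$$
Surjectivity is clear away from $x^*$. Near $x^*$, the $i\Theta_j$ are the angular coordinate vector fields, so $\Pi_a(\Theta)$ has positive order there. Thus $u(x^*)$ and $\Pi_a(\Theta)u(x^*)$ can be prescribed independently, and surjectivity holds at $x^*$ too.

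Suppose $\Pi_a(m)=0$, and take
$$u=\prod_{m_j\ge0}(2z_j)^{m_j}\prod_{m_j<0}(2\bar z_j)^{-m_j}.$$
Then $\Pi_a(\Theta)u=0$ and $u(x^*)=1$, so polynomials $u_l$ solving the second equation exist.

If $\Pi_a$ has no integer zero, then (7) forces $u=0$ on the unit polydisc. Bounded $u_l$ then cannot satisfy the second equation near $x^*$.

The associated functional is elicitable exactly when $a\in\mathsf S$.

Both families have the same fixed $n$ and $k$. An enumeration of either the elicitable or the non-elicitable maps would enumerate the complement of $\mathsf S$, which is impossible. ∎

## 4. Proof of Theorem 2

**Normal charts exist.** Fix $r_0\in U$. By (R2), choose $P_0,\dots,P_k$ so that $0$ is interior to the simplex with vertices $V_{P_i}(r_0)$. Let $Q$ be their mixture with $V_Q(r_0)=0$. For small $m$,
$$Q_m=Q+\sum_im_i(P_i-P_0)\in\mathcal P.$$
The matrix $N(r)$ with columns $V_{P_0}(r)-V_{P_i}(r)$ is invertible near $r_0$, and $N^{-1}V_{Q_m}=N^{-1}V_Q-m$. Replace $V$ by $N^{-1}V$. By (R3), we can use $N^{-1}V_Q$ as the coordinate.

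**Part (a).** The function $\eta(m)=-L(m,Q_m)=\max_r(-L(r,Q_m))$ is convex on $O$. The affine function $m\mapsto-L(r,Q_m)$ supports it at $r$. Thus
$$L(r,Q_m)=-\eta(r)-\lambda(r)\cdot(m-r),\qquad\lambda(r)\in\partial\eta(r).$$
Strict consistency makes $\eta$ strictly convex.

Fix $P$ and define $q_P=\lambda\cdot V_P-L(\cdot,P)$. On a ball with compact closure in $O$, and for small $\delta>0$, put
$$m(r)=r+\delta V_P(r),\qquad P^r=\frac{Q_{m(r)}+\delta P}{1+\delta}.\tag{8}$$
Then $V_{P^r}(r)=0$, so $\Gamma(P^r)=r$. With $F=\eta+\delta q_P$, direct substitution gives
$$(1+\delta)L(s,P^r)=-F(s)+\lambda(s)\cdot(m(s)-m(r)).$$
This is minimized at $s=r$. Hence
$$F(r)-F(s)\ge\lambda(s)\cdot(m(r)-m(s)).$$
Since $\lambda$ is locally bounded, exchanging $r$ and $s$ shows that $F$ is locally Lipschitz. The same inequality gives $dF=\lambda\cdot dm$ wherever $F$ is differentiable. Subtracting $d\eta=\lambda\cdot dr$ proves (1).

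**Part (b).** By (R1), (R3) and the implicit function theorem, $\Gamma$ is continuous on every finite-dimensional simplex in $\mathcal P$. Along a segment $P_t=(1-t)P_0+tP_1$, write $r_t=\Gamma(P_t)$. We use a local-to-global argument familiar from mechanism design [3].

**Lemma 7.** *Suppose every point of $[0,1]$ has a neighborhood in which $L(r_s,P_t)\ge L(r_t,P_t)$ for all $s,t$. Then $L(r_1,P_0)\ge L(r_0,P_0)$. If the local inequalities are strict for distinct reports, so is the conclusion.*

*Proof.* For nearby $t<s$, the affine function $\tau\mapsto L(r_s,P_\tau)-L(r_t,P_\tau)$ is nonnegative at $t$ and nonpositive at $s$. Its value at $0$ is therefore at least its value at $t$. Sum over a fine partition of $[0,1]$. ∎

We also need a fact from linear algebra.

$(*)$ *If $S$ is positive semidefinite, $SM$ is symmetric, and $M$ has no eigenvalue in $(-\infty,0]$, then $SM$ is positive semidefinite. It is definite if $S$ is.*

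Indeed, $M$ preserves $\ker S$ and induces an $S$-self-adjoint map on the quotient. The eigenvalues of that map are real eigenvalues of $M$, so they are positive.

Let $\Gamma(P)=r$ lie in a normal chart. Mixtures of $P$ and $Q_r$ have Jacobians $cJ_P+(1-c)I$ with $c\in[0,1]$, all invertible by (R3). So $J_P$ has no eigenvalue in $(-\infty,0]$. Choose a neighborhood of $r$ on which $DV_P$ keeps this property and which $V_P$ maps diffeomorphically onto a ball about $0$.

On that ball, $\eta_P=q_P\circ V_P^{-1}$ has gradient $\lambda\circ V_P^{-1}$ almost everywhere. Its distributional Hessian, which is symmetric, is the transform of the matrix measure $D^2\eta\,(DV_P)^{-1}$. Applying $(*)$ to the density of $D^2\eta$ with respect to its trace shows that $\eta_P$ is convex.

The subdifferential of a convex function is the convex hull of the limits of its gradients, and any null set may be ignored in taking these limits [4, Theorem 2.5.1]. Therefore $\partial\eta_P(V_P(s))=\partial\eta(s)$. With $y=V_P(s)$ we obtain
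$$L(s,P)-L(r,P)=\eta_P(0)-\eta_P(y)+\lambda(s)\cdot y\ge0 .$$
Equality implies $\lambda(s)\in\partial\eta_P(0)=\partial\eta(r)$. If $\eta$ is strictly convex, this forces $s=r$.

By the inverse function theorem with parameters, these neighborhoods can be chosen locally uniformly as $P$ moves along a segment. Lemma 7 completes the proof. ∎

Differentiating (1), and using that $dq_P$ is closed, gives two identities of measures in any normal chart:
$$\nabla L(\cdot,P)=D^2\eta\;V_P,\qquad D^2\eta\;DV_P\ \text{ is symmetric}.\tag{9}$$

## 5. Proof of Theorem 3

Work in a normal chart, and let
$$\mathcal S_r=\{S=S^\top:\ S\,DV_P(r)\text{ is symmetric for all }P\in\mathcal P\}.$$
By (8), the matrices $DV_P(r)$ have the same span as the $J_P$ with $\Gamma(P)=r$, and the latter include $I$.

The kernel of any $S\in\mathcal S_r$ is invariant under these matrices. By irreducibility, $S$ is zero or invertible. Suppose $\mathcal S_r$ contains a positive definite $S$. For any $S'\in\mathcal S_r$, some $S'-cS$ is singular and hence zero. So in this case $\mathcal S_r$ is a line.

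**Part (a).** Fix $r_0$, and choose finitely many of the above linear equations that already define $\mathcal S_{r_0}$. By (9), the density of $D^2\eta$ with respect to its trace satisfies them almost everywhere for that trace.

Suppose first that $\mathcal S_{r_0}$ has no positive definite element. The positive semidefinite matrices of trace one form a compact set, so none of them solves the equations near $r_0$. Hence $D^2\eta=0$ near $r_0$.

Otherwise, keep $k(k+1)/2-1$ equations that are independent at $r_0$. Near $r_0$ they define a line spanned by a smooth positive definite matrix $g(r)$, which does not depend on the loss. Thus $D^2\eta=g\mu$ for a scalar measure $\mu\ge0$.

Since this is a Hessian, $\partial_l(g_{ij}\mu)=\partial_j(g_{il}\mu)$. Multiplying by the entries $g^{ij}$ of $g^{-1}$ and summing gives
$$(k-1)\,\partial_l\mu=\Big(\sum_{i,j}g^{ij}(\partial_jg_{il}-\partial_lg_{ij})\Big)\mu .\tag{10}$$
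Because $k\ge2$, this equation shows that if $\mu$ lies in a local Sobolev space, then it lies in the next one. So $\mu$ is smooth. Along curves, (10) is a scalar linear ODE. Hence, near $r_0$, $\mu$ is either zero or everywhere positive, and any two positive solutions are proportional.

In both cases $\eta$ is smooth, and so are $\lambda$, $q_P$ and $L(\cdot,P)$. By (9), $H=D^2\eta$ in the chart. Where $H\ne0$, $(*)$ shows that $HJ_P$ is positive definite. This matrix is the Hessian of $L(\cdot,P)$ at a critical point, so the statement does not depend on the chart. Connectedness of $U$ gives (a).

**Part (b).** In a normal chart, the matrix of condition 1 corresponds to a positive definite element of $\mathcal S_r$. The preceding argument shows that it is unique and smooth.

If $\Gamma$ is elicitable, then (a) gives $H=e^bh$ with $b$ smooth. The forms $e^b\omega_P$ are exact, so condition 2 holds with $\beta=db$.

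For the converse, we first show that $U$ is simply connected. Cover a loop by finitely many normal charts. Level sets are convex, so a partition of unity combines the maps $r\mapsto Q_r$ into a lift of the loop to a finite-dimensional simplex in $\mathcal P$. Contract the lift there and apply $\Gamma$.

Thus $\beta=db$, and the closed forms $e^b\omega_P$ are exact. Fix a path from a base point to each $r$, and define
$$\ell(r,y)=\int^r e^{b(s)}\big(h(s)V(s,y)\big)\cdot ds,$$
with value $0$ if the integral does not converge absolutely. By Fubini's theorem, $dL(\cdot,P)=e^b\omega_P$. The Hessian at $\Gamma(P)$ is $e^bhJ_P$, which is positive definite. Lemma 7 gives strict consistency. ∎

The form $\beta$ is determined by linear algebra, because the $\omega_P(r)$ span the cotangent space and $k\ge2$. So for finitely many outcomes, with $\mathcal P$ and $V$ semialgebraic over $\mathbb Q$, the test is decidable by Tarski's theorem.

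**Examples** (all with $k\ge2$). Uniqueness refers to the expected loss, up to scale and a term independent of the report.

* *Least squares.* Take finitely supported laws of $(Z,W)$ with $\mathbb E ZZ^\top$ positive definite, and $V=z(z\cdot r-w)$. On each level set, $J_P=\mathbb E ZZ^\top$ ranges over all positive definite matrices. Squared error is the only strictly consistent loss.
* *Instrumental variables.* Take $V=\tilde z(z\cdot r-w)$, on finitely supported laws for which $\mathbb E\tilde ZZ^\top$ has positive definite symmetric part. The $J_P$ fill an open set of matrices, so condition 1 fails. The functional is not elicitable.
* *Spatial median.* Take laws with smooth compactly supported densities, and $V=(r-y)/|r-y|$. For a unit vector $e$, symmetric laws concentrating at $r\pm e$ give $J_P\to I-ee^\top$. The functional is therefore irreducible, and $|r-y|$ is its only strictly consistent loss.

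## 6. Proof of Theorem 4

Put $X(q,y)=\exp_q^{-1}(y)$. On a small convex normal ball $U$, the field $\mathbb E_PX(\cdot,Y)$ points inward at the boundary and has Jacobian uniformly close to $-I$. So it has exactly one zero in $U$. The barycenter is regular on $U$, with (R2) supplied by Dirac measures.

We use the Jacobi-field expansion [19; 17, Lemma 5.4]. For $y=\exp_qv$,
$$\nabla X(\cdot,y)|_q=-I+\tfrac13R_v+\tfrac1{12}R'_v+O(|v|^4),\qquad R'_vu=(\nabla_vR)(u,v)v.$$
The law $P=\frac23\delta_{\exp_q(tv)}+\frac13\delta_{\exp_q(-2tv)}$ has barycenter $q$, and
$$J_P=-I+\tfrac23t^2R_v-\tfrac16t^3R'_v+O(t^4).$$
So the span of the $J_P$ at $q$ contains $I$, every $R_v$ and every $R_v'$. In particular, the barycenter is irreducible.

Let $\ell$ be consistent and not constant in the report. By Theorem 3,
$$d\ell(\cdot,y)=-g(X(\cdot,y),\cdot)$$
for a smooth Riemannian metric $g$ that makes every $R_v$ and $R'_v$ self-adjoint.

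Let $C=\nabla g$. The terms linear in $X$ in the closedness condition for $g(X,\cdot)$ give $C(u,X,w)=C(w,X,u)$. Thus $C$ is totally symmetric.

Differentiate $g(R_vu,w)=g(u,R_vw)$ along the geodesic with velocity $v$, keeping $u$ and $w$ parallel. Since $R_v'$ is self-adjoint,
$$C(v,R_vu,w)=C(v,u,R_vw).$$
Taking $w=v$ gives $C(v,v,R_vu)=0$.

For a dense set of $v$, the operator $R_v$ has rank $k-1$, so its image is $v^\perp$. By continuity, $C(v,v,\cdot)$ vanishes on $v^\perp$ for every $v\neq0$. The function $C(v,v,v)$ is therefore constant on the unit sphere, which is connected. It is also odd, so $C=0$.

Hence $\nabla$ is the Levi-Civita connection of $g$. The first variation formula gives $\ell=\frac12d_g^2+a(y)$.

Conversely, for a Levi-Civita connection the expectation of $\frac12d_g^2$ is critical at the barycenter, with positive definite Hessian. Lemma 7 makes this loss strictly consistent, and Theorem 3 gives uniqueness.

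**The α-connections.** Let $g_F$ be the Fisher–Rao metric and $T(u,v,w)=\sum_iu_iv_iw_i/q_i^2$. We use the standard identities [17]
$$R_vu=\tfrac{1-\alpha^2}4\big(g_F(v,v)u-g_F(u,v)v\big),\qquad\nabla g_F=\alpha T.$$
For $\alpha^2\ne1$ and at least three categories, the hypotheses of the theorem hold.

A metric that makes all these $R_v$ self-adjoint has the form $\varphi g_F$. If it is parallel, then $d\varphi\otimes g_F=-\alpha\varphi T$. The right side is totally symmetric, which in dimension at least two forces $d\varphi=0$. Since $T$ vanishes on no open set, $\alpha=0$. ∎

Non-elicitability passes to every larger class on which the barycenter is defined, so this answers the question in [17].

## 7. Proof of Theorem 5

Regard $v_i=v_i(r_i,\cdot)$ and its derivative $v_i'$ in $r_i$ as functions on $\mathcal P$. Let $W(r)=\operatorname{span}(v_1,\dots,v_k)$. By (R2), $W(r)$ has dimension $k$, and each nonzero element of it changes sign on $\mathcal P$. By (R3), $v_i'\notin W(r)$.

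Declare $i\sim j$ if $v_i'$ and $v_j'$ are proportional modulo $W(r)$ for every $r\in U$. The blocks are the equivalence classes.

Linear dependence is tested by determinants of evaluations at finitely many distributions, and these are analytic on the connected set $U$. So if $i\not\sim j$, proportionality holds only within the zero set of a nonzero analytic function.

**Part (a).** Let $|B|=m\ge2$. Let $E_B$ be the span of all $v_l(s,\cdot)$ with $l\in B$ and $s\in\Gamma_l(\mathcal P)$. We show that $\dim E_B=m+1$.

The space $W^+(r)=W(r)+\mathbb Rv_i'$ is the same for every $i\in B$. Given $l\in B$, choose $i\in B\setminus\{l\}$. The $r_l$-derivative of the frame $(v_1,\dots,v_k,v_i')$ lies in its own span. The frame therefore solves a linear ODE in $r_l$, and $W^+$ is locally independent of $r_l$. By analyticity, $E_B\subset W^+(r)$ for every $r$.

Thus $E_B$ is finite-dimensional and contains $v_i'$ for $i\in B$. It follows that $\dim E_B\ge m+1$ and $W^+=E_B+W$.

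Suppose $\dim E_B>m+1$. Then for every $r$, the $v_j$ with $j\notin B$ are dependent modulo $E_B$. Choose a minimal index set $Z$, disjoint from $B$, with this property, and let $j\in Z$. By minimality, on a nonempty open set,
$$v_j\in E_B+\operatorname{span}\{v_l:l\in Z\setminus\{j\}\}.$$
The right side does not depend on $r_j$, so it also contains $v_j'$. Thus $v_j'\in W^+$ on an open set, which forces $j\in B$. This contradiction proves $\dim E_B=m+1$.

Let $\Phi(P)\in E_B^*$ be evaluation at $P$. It is nonzero, and its kernel is spanned by the $v_i(\Gamma_i(P),\cdot)$ with $i\in B$. Hence $\Gamma_B(P)$ and the line through $\Phi(P)$ determine each other.

The convex set $\Phi(\mathcal P)$ omits $0$, so some nonzero $\phi_0\in E_B$ is nonnegative on $\mathcal P$. If it vanished at some $P$, it would lie in $W(\Gamma(P))$ and would change sign. So it is strictly positive. Completing $\phi_0$ to a basis of $E_B$, whose elements are all expectations, proves (a).

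**Part (b).** By (9), there are Radon measures $H_{il}$, independent of $P$, with $\partial_iL=\sum_lH_{il}v_l$. Locally they are combinations, with smooth coefficients, of the derivatives of $\lambda$.

Continuity of the functions $L(\cdot,Q_m)$ makes $\lambda$ continuous. The derivative of a continuous BV function gives no mass to a $C^1$ hypersurface [2, Lemma 3.76]. The zero set of a nonzero analytic function is covered by countably many such hypersurfaces, so $H$ gives it no mass.

Equality of mixed derivatives reads
$$H_{ij}v_j'-H_{ji}v_i'+\sum_l(\partial_jH_{il}-\partial_iH_{jl})\,v_l=0.\tag{11}$$
If $i\not\sim j$, these $k+2$ functions on $\mathcal P$ are independent off an analytic zero set. So $H_{ij}=0$ off that set, and hence everywhere.

Now let $i\in B$ and $j\notin B$. For $l\in B$, equation (11) gives $\partial_jH_{il}=\partial_iH_{jl}=0$. Therefore $\partial_j\partial_iL=0$. A continuous function on a box whose mixed derivatives across blocks vanish is a sum of functions of the blocks. This proves (b).

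**Continuity is necessary.** Take the finitely supported laws on $\mathbb R^2\times(0,\infty)$. For $i=1,2$, let $\Gamma_i(P)$ be the root of
$$v_i(s,P)=s+s^3\,\mathbb EY_3-\mathbb EY_i.$$
This pair satisfies the hypotheses of the theorem on $U=\mathbb R^2$.

The functions $v_i(s,\cdot)$ span a four-dimensional space. For a one-to-one function of a ratio as in (a), all the spaces $W(r)$ would lie in the three-dimensional span of $\mathbb E\phi_0,\mathbb E\phi_1,\mathbb E\phi_2$. So the two indices cannot form one block.

On the other hand, $\Gamma_1>\Gamma_2$ exactly when $\mathbb EY_1>\mathbb EY_2$. Consider
$$\ell(r,y)=\sum_{i=1}^2\Big(\frac{r_i^2}2+\frac{y_3r_i^4}4-y_ir_i\Big)+(y_2-y_1)\,\mathbf 1\{r_1>r_2\}.$$
The sum is strictly consistent and the last term is consistent. So $\ell$ is strictly consistent, and it is not separable. ∎
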